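\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bz}{\mathbf z}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gm}{\mathfrak m}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
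\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}

\title[The supersingular main conjecture]{The supersingular Iwasawa main conjecture without Beilinson--Flach elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\sharp/\flat$ main conjecture for semistable elliptic curves at every odd supersingular prime. Congruences modulo $p$ between newforms of weight two take the place of the Beilinson--Flach elements used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction. The main conjecture predicts that a single power series governs both the twisted $L$-values of $E$ and its Selmer groups along the cyclotomic $\Z_p$-extension $\Q_\infty$. For ordinary $p$ this is, under mild hypotheses, a theorem of Kato \cite{Ka} and Skinner--Urban \cite{SU}.

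For supersingular $p$ one needs two power series $L^\sharp,L^\flat$ and two Selmer groups. They were found by Pollack \cite{Po} and Kobayashi \cite{Ko} when $a_p=0$, and by Sprung \cite{Sp12} in general. We give a new proof of the main theorem of Sprung's paper \cite{Sp16}.

\begin{theorem}\label{main}
Let $E/\Q$ have square-free conductor $N$ and good supersingular reduction at $p>2$. For each $\bullet\in\{\sharp,\flat\}$, the series $L^\bullet$ generates the characteristic ideal of the Pontryagin dual $\X^\bullet$ of $\Sel^\bullet(E/\Q_\infty)$.
\end{theorem}

The case $a_p=0$ was announced by Wan \cite{Wa} and completed by Burungale, Skinner, Tian and Wan \cite{BSTW}. The published version of \cite{Sp16} assumes a conjecture on Beilinson--Flach classes. Castella, Liu and Wan \cite{CLW26} have recently proved an unconditional theorem for non-ordinary forms which contains Theorem \ref{main}; see also \cite{CCSS,FW}.

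All these proofs start from two divisibilities. One is Kato's. The other comes from Eisenstein congruences on $\mathrm{GU}(3,1)$ \cite{CLW22} and concerns a Greenberg-type Selmer group over an imaginary quadratic field $K$. The two involve different $L$-functions, and the work consists in connecting them. So far this has been done with Beilinson--Flach classes in $p$-adic families. In \cite{BSTW,CLW26} that route requires two explicit reciprocity laws, two-variable signed Coleman and logarithm maps, and a study of the lattices in a residually reducible CM Hida family.

We start from the same two divisibilities and use none of these tools. By Kato's theorem, the main conjecture for a newform $h$ says that a certain power series $u_h$ is a unit. This is a question modulo $p$, and we answer it in three steps.
\begin{enumerate}
\item Whether $u_h$ is a unit depends only on the residual representation of $h$ (\S\ref{sec:cong}). So we may replace $E$ by any congruent form.
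\item We raise the level until the Greenberg-type Selmer group modulo $p$ vanishes. The $\mathrm{GU}(3,1)$ divisibility then says that a Heegner point is nonzero modulo $p$ (\S\ref{sec:heeg}).
\item We reduce this point modulo an inert prime. This gives a congruent form $g$ for which the valuation of $L(g/K,1)$ is at most that of its Tamagawa factors (\S\ref{sec:joch}). Hence $u_g$ is a unit (\S\ref{sec:concl}).
\end{enumerate}
The argument is the same for all odd $p$ and all $a_p$. The signs $\sharp,\flat$ appear only in the translation to Kato's conjecture. Besides classical facts on modular and Shimura curves, we quote level raising, the $p$-parity theorem, the special value formulas of Gross and Brooks, and Burungale's theorem on an anticyclotomic $\mu$-invariant. None of these rests on Beilinson--Flach classes or on a main conjecture for $E$.

Step (1) belongs to a line of work begun by Greenberg and Vatsal \cite{GV}. Kim--Lee--Ponsinet \cite{KLP} and Nakamura \cite{Na} transport Kato's conjecture along congruences when a $\mu$-invariant vanishes. Fouquet and Wan \cite{FW,Fo} avoid that hypothesis by working over deformation rings. We avoid it by reading $u_h$ off the divisibility index of a Kolyvagin system. The role of this index goes back to Mazur and Rubin \cite{MR}; see also \cite{CS,SK}, and \cite{Sa} for $p=3$.

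Steps (2) and (3) reverse the argument by which W.~Zhang \cite{Zh} deduced the indivisibility of Heegner points from the ordinary main conjecture. They use ideas of Bertolini--Darmon \cite{BD99,BD05}, Jetchev--Skinner--Wan \cite{JSW} and Ribet--Takahashi \cite{RT}. The admissible primes of \cite{BD05,Zh} do not exist for $p=3$, so we raise the level at primes with unipotent Frobenius.

\medskip
\noindent\begin{tabularx}{\textwidth}{|c|X|}
\multicolumn{2}{l}{\it Notation}\\
\hline
$f$, $\rb$ & the newform of $E$, and the representation $E[p]$ (also after extending scalars)\\
$\cO,\varpi,\F,v$ & the integers in a large enough finite extension of $\Q_p$, a uniformizer, the residue field, and the valuation with $v(\varpi)=1$; we fix $\mathbb C\cong\overline{\Q}_p$\\
$\Gamma$, $\Lambda$ & $\Gal(\Q_\infty/\Q)$ and $\cO[[\Gamma]]$\\
$K$ & an imaginary quadratic field in which all primes dividing $2Np$ split\\
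$D,\eps,c,\gp,\gq$ & its discriminant, quadratic character, conjugation, and primes above $p$\\
$\nu(n)$ & the number of prime factors of $n$\\
$\Char$ & the characteristic ideal, which is $0$ for a non-torsion module\\
\hline
\end{tabularx}

\section{The main conjectures}

This section collects the known results that we use. By \cite{Se}, $\rb|_{G_{\Q_p}}$ is absolutely irreducible and has no inertia invariants. Let $N_0$ be the product of the primes $q\mid N$ at which $\rb$ ramifies. By Ribet's theorem \cite{Ri}, $\rb$ arises in weight two and level $N_0$, so $N_0>1$. Fix a prime $q_0\mid N_0$ and an element $\tau$ of the inertia group $I_{q_0}$ that generates its maximal pro-$p$ quotient. Then $\rb(\tau)$ is a nontrivial unipotent matrix, so $\rb$ has image $\mathrm{GL}_2(\F_p)$.

\begin{definition}
A \emph{lift} is a newform of weight two, trivial character and square-free level prime to $p$ whose residual representation is $\rb$.
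\end{definition}

\subsection{Kato's main conjecture}

Let $h$ be a lift, or the twist of a lift by $\eps$. Let $V$ be its $p$-adic representation, normalized to have cyclotomic determinant, and let $T\subset V$ be a stable $\cO$-lattice. All such lattices are homothetic, and $T/(\tau-1)T$ is free of rank one. Let $\Sigma$ be a finite set of primes containing $p$ and the divisors of the level.

\textbf{The analytic side.} Let $\gamma$ generate the part of the Betti lattice $T(-1)$ fixed by complex conjugation. Write $L_\Sigma$ for an $L$-function without its Euler factors at $\Sigma$.

\textbf{The algebraic side.} Put $\bH^i_\Sigma=H^i(\Z[1/\Sigma],T\otimes\Lambda)$. A character $\chi$ of $\Gamma$ of finite order specializes $\bz\in\bH^1_\Sigma$ to a class $\bz(\chi)\in H^1(\Z[1/\Sigma],T\otimes\chi)$.

\begin{theorem}[Kato]\label{kato}
The module $\bH^1_\Sigma$ is torsion-free of rank one, and $\bH^2_\Sigma$ is torsion. There is a unique $\bz\in\bH^1_\Sigma$ such that, for every $\chi$ of finite order, the period of the differential $\exp^*\bz(\chi)$ has plus part $L_\Sigma(h,\chi,1)\gamma$. It is nonzero, and
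\[
\Char(\bH^1_\Sigma/\Lambda\bz)=u_h\cdot\Char(\bH^2_\Sigma)\qquad\text{for some }u_h\in\Lambda.
\]
The ideal $(u_h)$ does not depend on $T$, $\gamma$ or $\Sigma$.
\end{theorem}

This is \cite[Theorems 12.4 and 12.5]{Ka}. The irreducibility of $\rb$ and the element $\tau$ suffice in place of Kato's large image hypothesis \cite[\S2.5]{Sk}. Kato works over $\Z[1/p]$ and removes only the Euler factor at $p$. Passing to $\Sigma$ multiplies both $\bz$ and $\Char(\bH^2)$ by the Euler factors at $\Sigma\setminus\{p\}$; see \cite[Proposition 2.4]{GV}.

\textbf{The main conjecture.} Kato's conjecture for $h$ says that $u_h\in\Lambda^\times$. Since $\Lambda$ is local, one character is enough to test this. For an element $x$ of a free module over a discrete valuation ring, let $\ind(x)$ be the exponent of the largest power of the uniformizer dividing $x$.

\begin{lemma}\label{index}
If $\bz(\chi)\neq0$, then
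\[
\ind\bz(\chi)=v_\chi(\chi(u_h))+\len H^2(\Z[1/\Sigma],T\otimes\chi).
\]
Here the index, the normalized valuation $v_\chi$ and the length are taken over the ring of integers $\cO_\chi$ of the field generated by $\cO$ and the values of $\chi$.
\end{lemma}

\begin{proof}
As $H^0(\Q,T/\varpi)=0$, the complex $R\Gamma(\Z[1/\Sigma],T\otimes\Lambda)$ is represented by a matrix $\Lambda^{r+1}\to\Lambda^r$ in degrees $1$ and $2$, compatibly with specialization. The vector $\mathbf b$ of its signed maximal minors lies in its kernel $\bH^1_\Sigma$. The greatest common divisor of these minors generates both $\Char(\bH^2_\Sigma)$ and $\Char(\bH^1_\Sigma/\Lambda\mathbf b)$. Hence $\bz=u_h\mathbf b$ up to a unit. After specializing, the kernel is saturated in $\cO_\chi^{r+1}$, and the least valuation of a maximal minor is the length of the cokernel.
\end{proof}

\subsection{The cyclotomic $\sharp/\flat$ main conjecture}

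Here $h=f$, $T=T_pE$ and $\cO=\Z_p$.

\textbf{The analytic side.} There are surjective Coleman maps $\Col^\bullet:H^1(\Q_p,T\otimes\Lambda)\to\Lambda$ \cite[\S\S5--7]{Sp12}. The series $L^\bullet$ is the image of Kato's class over $\Z[1/p]$, normalized by the N\'eron period. Up to a unit, this is the normalization by $\gamma$.

\textbf{The algebraic side.} The local condition at $p$ that defines $\Sel^\bullet(E/\Q_\infty)$ is the annihilator of $\ker\Col^\bullet$.

\textbf{The main conjecture.} This is the assertion of Theorem \ref{main}. Its reduction to Kato's conjecture is \cite[Theorem 7.4]{Ko} and \cite[Proposition 7.19]{Sp12}, and we recall the reason.

\begin{proposition}\label{signed}
If $u_f$ is a unit, then $\Char(\X^\bullet)=(L^\bullet)$ for both signs.
\end{proposition}

\begin{proof}
Poitou--Tate duality gives an exact sequence $\bH^1\to\Lambda\to\X^\bullet\to\X^0\to0$. The first map is $\Col^\bullet\circ\loc_p$, and the dual fine Selmer group $\X^0$ has the same characteristic ideal as Kato's $\bH^2$ over $\Z[1/p]$. If $L^\bullet\ne0$, the first map is injective and we get $(L^\bullet)=u_f\Char(\X^\bullet)$. If $L^\bullet=0$, the first map is zero and $\X^\bullet$ is not torsion.
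\end{proof}

\subsection{The Greenberg-type main conjecture}\label{sec:greenberg}

Let $h$ be a lift of level $N_0n$, where $n$ is a product of a positive even number of primes inert in $K$. Write the Galois group of the $\Z_p^2$-extension of $K$ as $\Gamma_K=\Gamma^+\times\Gamma^-$ according to the action of $c$. Let $\Lambda_K,\Lambda^+,\Lambda^-$ be the corresponding Iwasawa algebras over $\widehat\cO^{\rm ur}$, and let $1+t$ generate $\Gamma^+$. Thus $\Lambda_K/(t)=\Lambda^-$ is the anticyclotomic Iwasawa algebra.

\textbf{The analytic side.} Let $J$ be the Jacobian of the Shimura curve of discriminant $n$ and level $\Gamma_0(N_0)$. Let $\omega$ generate the $h$-eigenline in $H^0(J_{/\Z_p},\Omega^1)\otimes\cO$. Choose a Heegner point $x$ of conductor one and a prime $r_0\nmid pN_0n$ with $a_{r_0}(h)\not\equiv r_0+1\pmod\varpi$. Put
\[
y=\sum_{\sigma\in\mathrm{Pic}(\cO_K)}(T_{r_0}-r_0-1)\,x^\sigma\ \in J(K).
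\]
Following \cite{BDP}, Brooks \cite{Br} constructed a $p$-adic $L$-function $\cL^-\in\Lambda^-$. Let $\psi$ be a character of $\Gamma^-$ coming from an unramified Hecke character of type $(j,-j)$, with $j>0$ divisible by $p-1$. Up to a nonzero constant and the value of a fixed unit of $\Lambda^-$, the value $\psi(\cL^-)$ is
\begin{equation}\label{interp}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^{4j}\frac{\Gamma(j)\Gamma(j+1)}{(2\pi)^{2j}}
\Bigl(1-\frac{a_p(h)\psi(\gq)}p+\frac{\psi(\gq)^2}p\Bigr)^2L(h/K,\psi,1),
\end{equation}
where $\Omega_p,\Omega_\infty$ are the CM periods. We normalize $\cL^-$ by $\omega$, as in \cite[\S5.1]{JSW}.

\begin{theorem}[{Burungale \cite[Theorem B]{Bu}, Brooks \cite[Proposition 8.13]{Br}}]\label{bdp}
The series $\cL^-$ is not divisible by $\varpi$. Its constant term is $\bigl(\frac{p+1-a_p(h)}{p}\log_\omega y\bigr)^2$, up to a unit.
\end{theorem}

There is also a two-variable $p$-adic $L$-function $\cL_K\in\mathrm{Frac}\,\Lambda_K$ \cite[\S1]{CLW22}. We twist it so that the trivial character is the central point. Its denominator is a product of Euler factors away from $p$, which are prime to $t$. At the characters $\psi$ above, its interpolation formula reduces to \eqref{interp}, with the same ambiguity (cf.\ \cite[\S5.3]{JSW}). Hence
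\begin{equation}\label{compare}
\cL_K\bmod t\ =\ \cL^-\times(\text{a unit of }\Lambda^-[1/p]).
\end{equation}

\textbf{The algebraic side.} Let $W=\Hom_{\cO,\rm cont}(\cO[[\Gamma_K]],V/T)$, with $G_K$ acting on both arguments. Let $\X_K$ be the Pontryagin dual of
\[
\Sel_K=\ker\Bigl(H^1(K,W)\to\prod_{w\ne\gp}H^1(I_w,W)\Bigr).
\]

\textbf{The main conjecture.} It predicts that $\cL_K$ generates $\Char(\X_K)$. We need only the following weak form of one inclusion.

\begin{theorem}[{Castella--Liu--Wan \cite[Theorem 8.2.1]{CLW22}}]\label{clw}
For every $\Phi\in\Char(\X_K)$ there is a nonzero $a\in\Lambda^+$ with $a\Phi\in\cL_K\Lambda_K$.
\end{theorem}

Its hypotheses hold here: $p$ and $2$ split in $K$, the level is prime to $p$ and has a prime factor that does not split in $K$, and $\rb|_{G_K}$ is irreducible. Conventions that exchange $\gp$ with $\gq$, or $\psi$ with $\psi^{-1}$, do not affect what follows.

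\section{Connecting the main conjectures}

\subsection{Kato's conjecture depends only on the residual representation}\label{sec:cong}

\begin{theorem}\label{transfer}
Let $h_1,h_2$ be lifts. If $u_{h_2}$ is a unit, then so is $u_{h_1}$.
\end{theorem}

Let $L$ be the product of the squares of the primes dividing either level, and let $\Sigma$ be the set of primes dividing $pL$. We first put the two Euler systems on one modular curve, as in \cite{KLP}.

\begin{lemma}\label{es}
There are lattices $T_1,T_2$ for $h_1,h_2$, an isomorphism $T_1/\varpi\cong T_2/\varpi$, and Euler systems for $T_1$ and $T_2$ that agree modulo $\varpi$. Their classes over $\Q_\infty$ are $\Lambda^\times$-multiples of the classes $\bz_1,\bz_2$ of Theorem \ref{kato}.
\end{lemma}

\begin{proof}
Delete from $h_i$ the Fourier coefficients whose index is not prime to $L$. This gives two congruent eigenforms of level $L$, hence one maximal ideal $\gm$ of the Hecke algebra acting on $H=H^1_{\text{\'et}}(Y_1(L)_{\overline\Q},\cO(1))$. The space $H/\gm H$ has dimension two \cite[Theorem 2.1]{Wi}. Let $T_i$ be the largest torsion-free quotient of $H$ on which the Hecke algebra acts through the $i$th eigenform. It is a lattice for $h_i$, and $T_1/\varpi=H/\gm H=T_2/\varpi$.

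The Manin symbols $\delta(\xi)$, for $\xi\in\mathrm{SL}_2(\Z)$, generate $H(-1)$. Choose $\xi$ with $\delta(\xi)^+\neq0$ modulo $\gm$. Its image $\gamma_i$ then generates $T_i(-1)^+$. Choose an integer $a$ prime to $6$ with $a\equiv1\pmod L$ and $a\equiv-1\pmod p$. For $m$ prime to $aL$, Kato's classes
\[
{}_{a,a}z^{(p)}_{1,L,m}(2,1,1,\xi,\mathrm{prime}(pLm))\in H^1(\Q(\mu_m),H)
\]
satisfy the Euler system relations \cite[\S8]{Ka}. Their images for $T_1$ and $T_2$ agree modulo $\varpi$. By \cite[Theorems 5.6 and 9.6]{Ka}, the $i$th class over $\Q_\infty$ has period $(a^2-a\chi^{-1}(a))^2L_\Sigma(h_i,\chi,1)\gamma_i$ at $\chi$. The first factor is the value at $\chi$ of a unit of $\Lambda$, so the uniqueness in Theorem \ref{kato} finishes the proof.
\end{proof}

Next we twist by a character $\chi$ of $\Gamma$ of large finite order, to make the local terms small compared with $\varpi$. Put $U_i=T_i\otimes\chi$. Let $\lambda$ be a uniformizer of $\cO_\chi$ and put $e=v_\chi(\varpi)$, so that $U_1/\lambda^e\cong U_2/\lambda^e$. In this subsection lengths are taken over $\cO_\chi$.

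\begin{lemma}\label{small}
If $\chi$ has large enough order, then $\bz_i(\chi)\ne0$, and $b=\sum_{q\in\Sigma}\len H^2(\Q_q,U_i)$ is independent of $i$ and smaller than $e$.
\end{lemma}

\begin{proof}
The first claim holds because a nonzero power series has finitely many zeros. By local duality, $H^2(\Q_q,U_i)/\varpi$ is the module of $G_{\Q_q}$-coinvariants of $U_i(-1)/\varpi$. It is independent of $i$, and it vanishes for $q=p$. For $q\neq p$, fix $\sigma\in G_{\Q_q}$ acting trivially on $E[p]$ and nontrivially on $\Q_\infty$. The coinvariants have length at most $2v_\chi(\chi(\sigma)-1)$, and this is $o(e)$ as the order of $\chi$ grows. Once the total length is below $e$, each $H^2(\Q_q,U_i)$ is killed by $\varpi$.
\end{proof}

Fix such a $\chi$. Choose $k$ larger than $e$ and than both numbers $\ind\bz_i(\chi)$, and put $R=\cO_\chi/\lambda^k$. Let $F$ be the field cut out by $T_1/\varpi^{2k}$, $T_2/\varpi^{2k}$, $\chi$ and $\mu_{p^{2k}}$. Let $\mathcal P$ be the set of primes $\ell\nmid apL$ whose Frobenius in $\Gal(F/\Q)$ is conjugate to $\tau$. In the rest of this subsection, $n$ and $n\ell$ denote square-free products of primes in $\mathcal P$, and $U$ is either $U_1$ or $U_2$.

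For $\ell\in\mathcal P$ and $j\le 2k$, the group $H^1(\Q_\ell,U/\lambda^j)$ is the direct sum of an unramified and a transverse part, each free of rank one over $\cO_\chi/\lambda^j$. The same holds for the Cartier dual, and each part is the exact annihilator of the part with the same name \cite[\S\S1.2--1.3]{MR}. Kolyvagin's derivative construction gives classes $\kappa_n\in H^1(\Q,U/\lambda^{2k})$ with the following properties \cite[Theorem 3.2.4 and Appendix A]{MR}.
\begin{enumerate}
\item[(K1)] $\kappa_1$ is a unit multiple of $\bz(\chi)$.
\item[(K2)] $\kappa_n$ is transverse at the primes dividing $n$, and unramified at the other primes outside $\Sigma$.
\item[(K3)] $\loc_\ell\kappa_n$ and $\loc_\ell\kappa_{n\ell}$ correspond under an isomorphism of the two parts.
\item[(K4)] The classes $\kappa_n$ for $U_1$ and $U_2$ agree modulo $\lambda^e$.
\end{enumerate}
The construction allows $p=3$. It requires $U/(\Fr_\ell-1)U$ to be cyclic and each $\Fr_\ell^{p^j}-1$ to be injective on $U$, which follow from the choice of $\tau$ and the Weil bounds. Property (K4) follows from Lemma \ref{es}. Indeed, twisting by $\chi$, renormalizing the Euler factors \cite[\S\S2.4, 9.6]{Ru} and taking derivatives are given by formulas whose coefficients are integral polynomials in the $a_\ell(h_i)$.

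Let $H(n)\subset H^1(\Q,U/\lambda^k)$ be the Selmer group defined by the conditions in (K2), with no condition at $\Sigma$. Let $H^*(n)$ be the dual Selmer group and $s(n)$ its length. The Greenberg--Wiles formula and Poitou--Tate duality give
\begin{equation}\label{gw}
\len H(n)=k+b+s(n),\qquad b+s(1)=\len H^2(\Z[1/\Sigma],U)<k.
\end{equation}
In the first formula the places $\infty$, $p$ and $\Sigma\setminus\{p\}$ contribute $-k$, $2k$ and $b$. The inequality comes from Lemma \ref{index}.

Let $j(n)$ be the largest $j\le k$ such that $\kappa_n$ vanishes in $H^1(\Q,U/\lambda^j)$. Suppose that $j=j(n)<k$. Then $\kappa_n$ comes from a class in $H^1(\Q,U/\lambda^{2k-j})$ through multiplication by $\lambda^j$, and that class still satisfies (K2). Let $x_n\in H(n)$ be its reduction modulo $\lambda^k$. Thus $\kappa_n=\lambda^{j(n)}x_n$ in $H(n)$, and the image $\bar x_n\in H^1(\Q,\rb)$ is nonzero. Since $H^0(\Q,\rb)=0$, the module $Rx_n$ is free. It is therefore a direct summand, and
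\begin{equation}\label{split}
H(n)=Rx_n\oplus B_n,\qquad\len B_n=b+s(n).
\end{equation}

\begin{lemma}\label{step}
Suppose that $j(n)<k$, $b+s(n)<k$ and $\loc_\ell\bar x_n\ne0$. Then $H^*(n\ell)$ is the kernel of $\loc_\ell$ on $H^*(n)$, and
\[
j(n\ell)-s(n\ell)=j(n)-s(n).
\]
\end{lemma}

\begin{proof}
The class $x_n$ generates the unramified part at $\ell$. By global reciprocity, a class in $H^*(n\ell)$ pairs to zero with $x_n$ at $\ell$, so it vanishes at $\ell$. This proves the first claim. In particular $\loc_\ell H^*(n)$ has length $d=s(n)-s(n\ell)$.

Let $\partial$ be the projection to the transverse part at $\ell$, which we identify with $R$. Relaxing the condition at $\ell$ in $H(n)$ gives the group $H(n\ell)+Rx_n$. Poitou--Tate duality thus gives $\partial H(n\ell)=\lambda^dR$. By (K3), $\partial\kappa_{n\ell}$ has valuation $j(n)<k$. So $j(n\ell)<k$, and \eqref{split} applies to $n\ell$. The module $B_{n\ell}$ has length $b+s(n)-d<k-d$, so it does not map onto $\lambda^dR$. Therefore $\partial x_{n\ell}$ has valuation $d$, and $j(n)=j(n\ell)+d$.
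\end{proof}

We now add a subscript $i$ to the objects attached to $U_i$.

\begin{lemma}\label{three}
Suppose that $j_1(n),j_2(n)<k$ and $s_2(n)>0$. Then there is $\ell\in\mathcal P$, prime to $n$, at which $\bar x_{n,1}$, $\bar x_{n,2}$ and $H_2^*(n)$ all have nonzero localization.
\end{lemma}

\begin{proof}
Put $\alpha_i=\bar x_{n,i}$ for $i=1,2$. Let $\alpha_3$ be a nonzero element of $H_2^*(n)[\lambda]$, viewed in $H^1(\Q,\rb)$ by the Weil pairing. If $\rb(\sigma)=-1$, a large $p$-power of $\sigma$ is central in $\Gal(F/\Q)$ and acts on $\rb$ by $-1$. So $H^1(\Gal(F/\Q),\rb)=0$. As $\rb$ is absolutely irreducible, each $\alpha_i$ induces a nonzero homomorphism $G_F\to\rb/(\tau-1)\rb$.

Call $\sigma\in G_F$ \emph{bad for $i$} if $\alpha_i(\tau\sigma)\in(\tau-1)\rb$. Modulo $(\tau-1)\rb$ we have $\alpha_i(\tau\sigma)=\alpha_i(\tau)+\alpha_i(\sigma)$. Each bad set is thus empty or a coset of an open subgroup of index at least $p\geq3$.

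We claim that $1$ is bad for both $i=1$ and $i=2$. Evaluation at $\tau$ identifies $H^1(I_{q_0},U/\lambda^k)$ with $U/(\lambda^k,\tau-1)U\cong R$. The Frobenius invariants of this module have the same length as its coinvariants $H^2(\Q_{q_0},U/\lambda^k)$, which is at most $b<k$. So $x_n(\tau)\in\lambda R$, which is the claim.

Two of the three bad sets therefore overlap, and their union is not all of $G_F$. Choose $\sigma$ outside it. By Chebotarev's theorem, there is $\ell$ with Frobenius $\tau\sigma$ on $F$ and on the fields cut out by the $\alpha_i$. All three classes are nonzero in $H^1(\Q_\ell,\rb)$. The class $\alpha_3$ stays nonzero at $\ell$ with coefficients in the Cartier dual of $U_2/\lambda^k$, because the map between the unramified parts is the inclusion of $R[\lambda]$ in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By (K1), Lemma \ref{index} and \eqref{gw}, the equalities
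\[
j_i(n)=v_\chi(\chi(u_{h_i}))+b+s_i(n)\qquad(i=1,2)
\]
hold for $n=1$. While $s_2(n)>0$, Lemmas \ref{step} and \ref{three} let us enlarge $n$ so that both equalities persist, no $j_i$ or $s_i$ increases, and $s_2$ decreases. We reach $n$ with $s_2(n)=0$. As $u_{h_2}$ is a unit, $j_2(n)=b<e$. By (K4), $j_1(n)=b$ as well. Hence $\chi(u_{h_1})$ is a unit, and so is $u_{h_1}$.
\end{proof}

\subsection{The Greenberg-type divisibility gives an indivisible Heegner point}\label{sec:heeg}

\begin{definition}
A prime $\ell\nmid Np$ is \emph{unipotent} if it is inert in $K$ and one of $\pm\rb(\Fr_\ell)$ is a nontrivial unipotent matrix. In particular $\ell\equiv1\pmod p$.
\end{definition}

If $n$ is a square-free product of unipotent primes, there is a lift of level exactly $N_0n$. This is level lowering and raising \cite{Ri,DT}; a reference covering all odd $p$ is \cite[Corollary 3.1.7]{Ge}. The local lifts needed there are $T_pE$ at the primes dividing $pN_0$, and an unramified twist of a Tate curve at each $\ell\mid n$.

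For unipotent $\ell$, the invariants of $G_{K_\ell}$ in $\rb$ form a line $\rb_0$, and $H^1(K_\ell,\rb)$ is a plane. Let $C_\ell$ be the image of $H^1(K_\ell,\rb_0)$ in this plane. The long exact sequence shows that $C_\ell$ is a line. It is isotropic for the Tate pairing, and it differs from the unramified line because it contains a ramified class. Let $S(n)\subset H^1(K,E[p])$ consist of the classes that are
\begin{center}
arbitrary at $\gp$,\quad zero at $\gq$,\quad in $C_\ell$ at $\ell\mid n$,\quad and unramified elsewhere.
\end{center}

\begin{lemma}\label{cheb}
A nonzero class in $H^1(K,\rb)$ is nonzero at infinitely many unipotent primes.
\end{lemma}

\begin{proof}
We have $H^1(K,\rb)=H^1(\Q,\rb)\oplus H^1(\Q,\rb\otimes\eps)$, and likewise locally at an inert prime. Let $\alpha\in H^1(\Q,\rho')$ be a nonzero component of the class. The group $\Gal(K(E[p])/\Q)$ is $\mathrm{GL}_2(\F_p)\times\{\pm1\}$. So there is $\sigma\in G_\Q\setminus G_K$ with $\rho'(\sigma)$ a nontrivial unipotent matrix. A central element of that group acts by $-1$, so $\alpha$ is nonzero on $G_{K(E[p])}$, and its values there span $\rho'$. After multiplying $\sigma$ by an element of $G_{K(E[p])}$, we have $\alpha(\sigma)\notin(\sigma-1)\rho'$. Now apply Chebotarev's theorem.
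\end{proof}

\begin{lemma}\label{kill}
There is a square-free product $n>1$ of unipotent primes with $S(n)=0$ and $\nu(n)$ even.
\end{lemma}

\begin{proof}
Start with any unipotent prime for $n$. If $0\ne\alpha\in S(n)$, choose a unipotent $\ell\nmid n$ with $\loc_\ell\alpha\ne0$. The conjugate $c\alpha$ vanishes at $\gp$ and spans the unramified line at $\ell$. A class $\beta\in S(n\ell)$ pairs to zero with $c\alpha$ at every place other than $\ell$, hence also at $\ell$. So $\loc_\ell\beta$ is unramified and lies in $C_\ell$, which makes it zero. Thus $S(n\ell)\subsetneq S(n)$, and after finitely many steps $S(n)=0$.

For the parity, give $\bigoplus_{w\mid Npn}H^1(K_w,E[p])$ the symmetric form $\sum_w\langle\alpha,c\beta\rangle_w$. Three subspaces are Lagrangian: the image of $H^1(\cO_K[1/Npn],E[p])$, the sum $A$ of the Kummer images, and the sum $B$ of the local conditions defining $S(n)$. For Lagrangians, $\dim A/(A\cap B)$ is additive modulo $2$ \cite[\S2]{KMR}. Hence
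\[
\dim\Sel_p(E/K)-\dim S(n)\equiv\dim A/(A\cap B)\equiv1+\nu(n)\pmod2.
\]
Indeed, the primes above $p$ together contribute $1$, each $\ell\mid n$ contributes $1$, and the two primes above a divisor of $N$ contribute equally.

The root number of $E/K$ is $-1$, so the $p^\infty$-Selmer corank of $E/K$ is odd \cite[Theorem 1.4]{DD}. By the Cassels--Tate pairing and $E(K)[p]=0$, the dimension of $\Sel_p(E/K)$ is odd too. So $\nu(n)$ is even.
\end{proof}

Fix such an $n$ and a lift $h$ of level $N_0n$, and use the notation of \S\ref{sec:greenberg}. For $T$ we take the largest torsion-free quotient of $T_pJ\otimes\cO$ on which the Hecke algebra acts through $h$.

\begin{proposition}\label{heegner}
The series $\cL^-$ is a unit, and the Kummer class of $y$ in $H^1(K,T/\varpi)$ is nonzero.
\end{proposition}

\begin{proof}
We first show that a power of $p$ kills $\Sel_K[t]$. As $H^0(K,W)=0$, this group lies in $H^1(K,W[t])$. For $w\nmid p$, the inclusions $V/T\subset W[t]\subset W$ split as maps of $I_w$-modules. A prime $\ell\mid n$ splits completely in the anticyclotomic tower, so $W[t]$ is a direct sum of copies of $V/T$ as a $G_{K_\ell}$-module. Also $H^i(K_\ell,V)=0$ for all $i$, because $h$ is special at $\ell$. So $H^1(K_\ell,V/T)$ is finite, and a power of $p$ kills $H^1(K_\ell,W[t])$. It therefore suffices to show that a class in $\Sel_K[t]$ that vanishes in $H^1(K_\ell,W[t])$ for all $\ell\mid n$ is zero.

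We may assume that the class is killed by the maximal ideal, so that it comes from some $\alpha\in H^1(K,T/\varpi)$. We check that $\alpha\in S(n)\otimes\F=0$.
\begin{itemize}
\item At $\gq$, inertia has no invariants on $\rb$. So $H^1(K_\gq,T/\varpi)$ injects into $H^1(I_\gq,W)$, and $\loc_\gq\alpha=0$.
\item At $w\nmid pn$, either $T$ is unramified or $\rb$ is ramified. In both cases $(V/T)^{I_w}$ is divisible. So $H^1(I_w,T/\varpi)$ injects into $H^1(I_w,V/T)$, and $\alpha$ is unramified.
\item At $\ell\mid n$, the class lies in the kernel of $H^1(K_\ell,T/\varpi)\to H^1(K_\ell,V/T)$. This kernel is $H^0(K_\ell,V/T)/\varpi$, which is a line. It contains $C_\ell$: by Kummer theory, the classes of $C_\ell$ lift to the submodule $\cO(1)\subset T$, and $H^1(K_\ell,V)=0$. So the kernel is $C_\ell\otimes\F$.
\end{itemize}

Thus a power of $p$ kills $\X_K/t\X_K$. The Fitting ideal of $\X_K$, and hence $\Char(\X_K)$, then contains an element $\Phi$ congruent to a power of $p$ modulo $t$. Theorem \ref{clw} gives $a\Phi=a'\cL_K$ with $0\neq a\in\Lambda^+$ and $a'\in\Lambda_K$. By \eqref{compare} and Theorem \ref{bdp}, $\cL_K$ is nonzero modulo $t$. So $a$ and $a'$ are divisible by the same power of $t$. Cancel it and put $t=0$. We find that $\cL^-$ divides a nonzero constant in $\Lambda^-$. Since $\varpi\nmid\cL^-$, it is a unit.

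By Theorem \ref{bdp}, $p^{-1}\log_\omega y$ is now a unit. As $p>2$, the surjection $T_pJ\otimes\cO\to T$ comes from a faithfully flat map of $p$-divisible groups $J[p^\infty]\otimes\cO\to\cG$ over $\Z_p$ with $p$-divisible kernel \cite[\S3.3]{Ra}. This map is onto on Lie algebras, so $\omega$ identifies $\Lie\cG$ with $\cO$. The group $\cG$ is connected, so $\log_\omega$ identifies $\cG(\Z_p)$ with $p\cO$. Hence $y$ is nonzero in $\cG(\Z_p)/\varpi\subset H^1(K_\gp,T/\varpi)$.
\end{proof}

\subsection{An indivisible Heegner point gives a small $L$-value}\label{sec:joch}

By Lemma \ref{cheb} and Proposition \ref{heegner}, there is a unipotent prime $\ell_0\nmid nr_0$ at which the Kummer class of $y$ is nonzero. Put $m=n\ell_0$ and $N'=N_0m$. For $d\mid m$, take an Eichler order of level $N'/d$ in the quaternion algebra of discriminant $d$. Define a Hecke module $M_d$ with a pairing as follows.
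\begin{itemize}
\item If $\nu(d)$ is even, let $J_d$ be the Jacobian of the associated modular or Shimura curve. Put $M_d=T_pJ_d\otimes\cO$, with the Weil pairing.
\item If $\nu(d)$ is odd, let $Z_d$ be the finite set of ideal classes of the order. Let $M_d$ be the module of functions $Z_d\to\cO$, with $\langle\phi,\phi'\rangle=\sum_z\phi(z)\phi'(z)/w_z$. Here $2w_z$ is the number of units in the order attached to $z$.
\end{itemize}
The numbers $w_z$ divide $12$. If $p=3$, the primes dividing $d$ split in $\Q(\sqrt{-3})$, so this field does not embed in the algebra and $3\nmid w_z$. All the pairings are therefore perfect. After a twist by the Atkin--Lehner involution, they identify each $M_d$ with its dual as a Hecke module.

The points $x^\sigma$ have supersingular reduction at a prime above $\ell_0$. The supersingular points are defined over $\F_{\ell_0^2}$ and are in Hecke-equivariant bijection with $Z_m$. Under this bijection the $x^\sigma$ become a $\mathrm{Pic}(\cO_K)$-orbit $(z^\sigma)$ of Gross points of conductor one; see \cite[\S9]{BD05} and \cite[\S3]{Zh}. For a function $\phi$ on $Z_m$, put $P(\phi)=\sum_\sigma\phi(z^\sigma)$. Define
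\[
\bar\phi:Z_m\longrightarrow H^1(\F_{\ell_0^2},T/\varpi)\cong\F,\qquad z\longmapsto\text{the Kummer class of }(T_{r_0}-r_0-1)z.
\]
For all primes $r\nmid N'$, this is an eigenfunction of $T_r$ with eigenvalue $a_r(h)\bmod\varpi$. By the choice of $\ell_0$,
\begin{equation}\label{period}
P(\bar\phi)\neq0.
\end{equation}

The Deligne--Serre lemma and the Jacquet--Langlands correspondence give a lift $g$ that occurs in $M_m$, after enlarging $\cO$. Every such lift has level exactly $N'$, because $\rb$ ramifies at all $q\mid N_0$. For $q\mid N_0$ its eigenvalue $a_q=\pm1$ is determined by $\rb$. So $\bar\phi$ is killed by the maximal ideal $\gm$ of $g$ in the full Hecke algebra. Similarly, for $\ell\mid m$, the operator $U_\ell$ acts on all $\ell$-new forms with residual representation $\rb$ by the same sign, namely the eigenvalue of $\rb(\Fr_\ell)$. On $\ell$-new modules it is thus immaterial whether we include $U_\ell$ in the Hecke algebra.

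Let $M_d[g]$ be the $g$-eigenlattice. It has a basis $e_1,e_2$ if $\nu(d)$ is even, and a generator $\phi_d$ if $\nu(d)$ is odd. Accordingly put
\[
\eta(d)=v\langle e_1,e_2\rangle\qquad\text{or}\qquad\eta(d)=v\langle\phi_d,\phi_d\rangle.
\]
For $\ell\mid m$, let $\sigma_\ell\in I_\ell$ generate the maximal pro-$p$ quotient. On any stable lattice for $g$, in a suitable basis, we have $(\sigma_\ell-1)e_1=0$ and $(\sigma_\ell-1)e_2=\varpi^{t_\ell}e_1$. This defines the Tamagawa exponent $t_\ell$.

The first part of the next lemma is a form of Mazur's principle (cf.\ \cite{Ri,He}). The second is the easy half of the Ribet--Takahashi formula \cite{RT,PW}.

\begin{lemma}\label{rt}
The space $M_m/\gm M_m$ has dimension one, and $\eta(1)-\eta(m)\le\sum_{\ell\mid m}t_\ell$.
\end{lemma}

\begin{proof}
We add the primes of $m$ one at a time. Suppose that $d\ell\mid m$. Of the two modules $M_d$ and $M_{d\ell}$, call the Tate module $M$ and the module of functions $M'$. The Jacobian has semistable reduction at $\ell$. Let $Y$ be the character group of its torus, tensored with $\cO$. We use the following standard facts, due to Grothendieck, Deligne--Rapoport and \v Cerednik--Drinfeld; see \cite[\S\S2--4]{Ri} and \cite[\S5]{BD05}.

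There are Hecke-equivariant maps $M\twoheadrightarrow Y$ and $Y^\vee\hookrightarrow M$, dual to each other. The operator $\sigma_\ell-1$ is the composite $M\to Y\to Y^\vee\to M$, whose middle map is the monodromy pairing. A Frobenius element $\Fr$ of the unramified quadratic extension of $\Q_\ell$ acts trivially on $Y$. The module $Y$ is a saturated submodule of $M'$, and its monodromy pairing is the restriction of the pairing on $M'$. More precisely:
\begin{enumerate}
\item[(a)] If $M=M_d$, then $Y$ is the part of degree zero in $M'$.
\item[(b)] If $M=M_{d\ell}$, then $Y$ is the $\ell$-new part of $M'$, and $0\to Y^\vee\to M\to Y\to0$ is exact.
\end{enumerate}

We show by induction that $\dim M_d/\gm M_d$ is $2$ for even $\nu(d)$ and $1$ for odd $\nu(d)$. Only the upper bounds need proof, and the case $d=1$ is \cite[Theorem 2.1]{Wi}. Since $\ell$ is unipotent, $\Fr-1$ has rank one on $\rb$. In case (a), $M'/\gm M'=Y/\gm Y$ is a quotient of the $\Fr$-coinvariants of $M/\gm M\cong\rb$, so it has dimension at most one. In case (b), $M/\gm M\cong\rb^{\oplus r}$ for some $r$ \cite{BLR}. The image of $\Fr-1$ on this space has dimension $r$ and lies in the image of $Y^\vee$. As $Y^\vee$ is a quotient of $M'$, we get $r\le\dim M'/\gm M'=1$.

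For the inequality, let $e_1,e_2$ be a basis of $M[g]$ as in the definition of $t_\ell$. Let $\phi$ generate $M'[g]=Y[g]$, and let $\beta\phi$ be the image of $e_2$ in $Y$, with $\beta\in\cO$. Computing $\langle e_2,(\sigma_\ell-1)e_2\rangle$ in two ways gives
\[
t_\ell+v\langle e_1,e_2\rangle=2v(\beta)+v\langle\phi,\phi\rangle.
\]
In case (b) this yields $\eta(d)-\eta(d\ell)\le t_\ell$. In case (a), the map $Y\to Y^\vee$ is an isomorphism away from the Eisenstein maximal ideals. So $(\sigma_\ell-1)e_2$ is $\beta$ times a primitive vector of $M$. Hence $v(\beta)=t_\ell$ and $\eta(d)-\eta(d\ell)=t_\ell$. Now sum over $\ell$.
\end{proof}

Let $\delta^\pm$ generate the two eigenlines of complex conjugation in $H^1(X_0(N'),\cO)[g]$. Define periods $\Omega^\pm$ by $\omega_g=2\pi i\,g(z)\,dz=\Omega^+\delta^++\Omega^-\delta^-$.

\begin{proposition}\label{upper}
The values $L(g,1)$ and $L(g\otimes\eps,1)$ are nonzero, and
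\[
v\Bigl(\frac{L(g,1)}{\Omega^+}\Bigr)+v\Bigl(\frac{L(g\otimes\eps,1)}{\Omega^-}\Bigr)\le\sum_{\ell\mid m}t_\ell.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{rt} and the self-duality of $M_m$, the functions $Z_m\to\F$ killed by $\gm$ form a line. So $\phi_m$ reduces to a nonzero multiple of $\bar\phi$, and $P(\phi_m)$ is a unit by \eqref{period}. Gross's formula \cite{Gr}, in the form \cite[Theorem 1.2]{CST}, says that up to a power of $2$,
\[
L(g,1)L(g\otimes\eps,1)=\frac1{\sqrt{|D|}}\cdot\frac{P(\phi_m)^2}{\langle\phi_m,\phi_m\rangle}\int_{X_0(N')}i\,\omega_g\wedge\overline{\omega}_g .
\]
Since $g$ has real coefficients, $\overline\omega_g=\Omega^+\delta^+-\Omega^-\delta^-$. The integral is therefore $\pm2i\,\Omega^+\Omega^-\langle\delta^+,\delta^-\rangle$. So the left side of the proposition equals $\eta(1)-\eta(m)$, and Lemma \ref{rt} applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

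It remains to compare Proposition \ref{upper} with Kato's bound.

\begin{proposition}\label{lower}
Let $(g',\Omega)$ be $(g,\Omega^+)$ or $(g\otimes\eps,\Omega^-)$, and let $u_{g'}(0)$ be the constant term of $u_{g'}$. Then
\[
v\Bigl(\frac{L(g',1)}\Omega\Bigr)\ge v(u_{g'}(0))+\sum_{\ell\mid m,\ a_\ell(g')=1}t_\ell .
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{kato} to $T=H^1_{\text{\'et}}(X_0(N')_{\overline\Q},\cO(1))[g]$ with $\gamma=\delta^+$, or to its twist by $\eps$ with $\gamma=\delta^-$. The character $\eps$ is trivial on $G_{\Q_p}$, and its Gauss sum is a $p$-adic unit. So in both cases, up to a unit,
\[
\exp^*\bz(1)=\frac{L_\Sigma(g',1)}\Omega\,\omega_g\neq0.
\]
As a $G_{\Q_p}$-module, $T$ lies in $T_pJ_1\otimes\cO$, where $J_1$ is the Jacobian of $X_0(N')$. The logarithm of $J_1(\Q_p)$ contains $p\Lie(J_{1/\Z_p})$. By Tate duality, $p\exp^*$ therefore takes $H^1(\Q_p,T)$ to integral differentials. Since $a_1(g)=1$, these lie in $\cO\omega_g$.

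Let $P_q$ be the inverse of the Euler factor of $L(g',s)$ at $q$, evaluated at $s=1$. Then $pP_p$ is a unit. By Lemma \ref{index},
\begin{align*}
v\Bigl(\frac{L(g',1)}\Omega\Bigr)+\sum_{q\in\Sigma\setminus\{p\}}v(P_q)\ \ge\ \ind\bz(1)
&=v(u_{g'}(0))+\len H^2(\Z[1/\Sigma],T)\\
&\ge v(u_{g'}(0))+\sum_{q\in\Sigma\setminus\{p\}}\len H^0(\Q_q,V/T).
\end{align*}
The last step uses local duality and the surjectivity of $H^2(\Z[1/\Sigma],T)\to\bigoplus_qH^2(\Q_q,T)$, which holds because $H^0(\Q,V/T)=0$.

On the divisible part of $(V/T)^{I_q}$, the map $\Fr_q-1$ is onto and has kernel of length $v(P_q)$. So $\len H^0(\Q_q,V/T)\geq v(P_q)$. If $q=\ell\mid m$ and $a_\ell(g')=1$, the quotient of $(V/T)^{I_\ell}$ by its divisible part is $\cO/\varpi^{t_\ell}$ with trivial Frobenius action. In that case the length is $v(P_\ell)+t_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $\ell\mid m$ is inert in $K$, so exactly one of $a_\ell(g)$ and $a_\ell(g\otimes\eps)$ equals $1$. Add the two inequalities of Proposition \ref{lower} and compare with Proposition \ref{upper}. We obtain
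\[
v(u_g(0))+v(u_{g\otimes\eps}(0))\le0 .
\]
Both series lie in $\Lambda$, so $u_g$ is a unit. Both $f$ and $g$ are lifts, so $u_f$ is a unit by Theorem \ref{transfer}. Proposition \ref{signed} now gives $\Char(\X^\bullet)=(L^\bullet)$ for $\bullet=\sharp$ and $\bullet=\flat$.
\end{proof}

\end{document}
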